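\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]

\newcommand{\OO}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\left\lceil #1\right\rceil}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\loss}[1]{O(#1/\log^{1/11}#1)}

\title{Largest Empty Boxes in $n^{d/2+o(d)}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in a $d$-dimensional bounding box, how quickly can one find an axis-parallel box of maximum volume that avoids them all? For large constant $d$, the best bound so far is $\OO(n^{(5d+2)/6})$, due to Chan [SoCG'21], who asked how small the coefficient of $d$ in the exponent can be. We lower it from $5/6$ to $1/2$. We give
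\begin{itemize}
\item a deterministic exact algorithm with running time $n^{d/2+o(d)}$, on the word RAM for polynomially bounded integer coordinates, and on the unit-cost real RAM for arbitrary coordinates;
\item an $n^{d/4+o(d)}$-time algorithm for boxes anchored at the origin, where the previous coefficient was $7/18$; and
\item a reduction from $d$-clique, showing that any exponent below $d/2$ would also beat exhaustive search for cliques.
\end{itemize}

\noindent
More generally, we can maximize any fixed polynomial over the points of a polynomial-size $D$-dimensional grid lying outside $n$ orthants, in $n^{D/4+o(D)}$ time. The proof combines a sparsification lemma for 3-sided orthants with the kind of algebraic decomposition that recently refuted the Exponential Time Hypothesis. We apply the decomposition at two different scales, which lets us compare volumes exactly.
\end{abstract}

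\section{Introduction}

\paragraph{The problem.}
The input to the \emph{largest empty box} problem is a set of $n$ points in $\R^d$ and a box $B_0$. The output is a box $B\subseteq B_0$ of maximum volume with no input point in its interior. All boxes in this paper are axis-parallel, and $d$ is a constant. When $B_0$ is the unit cube, the optimal volume is also called the \emph{dispersion} of the point set. In the \emph{anchored} version, $B$ must have the form $(0,x_1)\times\cdots\times(0,x_d)$.

Near-linear algorithms for $d=2$ go back to the 1980s~\cite{ChDrLe,AggSur}. For general $d$, listing all maximal empty boxes takes $\OO(n^d)$ time~\cite{BacKei}, and Dumitrescu and Jiang~\cite{DumJia} asked whether the exponent could be made smaller than $d$. Chan~\cite{Cha21} showed that it can. He obtained $\OO(n^{(5d+2)/6})$ time in general, $O(n^{5/2+\eps})$ time for $d=3$, and $\OO(n^{(7d+6)/18})$ time for anchored boxes. He closed by asking for the smallest $\beta$ such that $O(n^{\beta d+o(d)})$ time is achievable. We know of no published improvement on $\beta\le 5/6$.

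The known lower bounds are far smaller. Giannopoulos, Knauer, Wahlstr\"om, and Werner~\cite{Gia} gave a reduction from $k$-clique in dimension $2k$. It yields the coefficient $1/4$ for any class of algorithms that cannot beat exhaustive search for cliques. Gorbachev and K\"unnemann~\cite{GorKun} derived further bounds from the 3-uniform hyperclique hypothesis, which has since been refuted~\cite{Fis,ALPPW,CIMY}.

\paragraph{New results.}
We prove that $\beta\le 1/2$. If the coordinates are integers between $0$ and $U$, we find a largest empty box exactly and deterministically in
\[ O\bigl(n^{d/2+1}\,U^{\loss{d}}\bigr) \]
time on a word RAM with $O(\log(nU))$-bit words. This is $n^{d/2+o(d)}$ when $U\le n^c$ for a constant $c$ independent of $d$, or roughly the square root of the worst-case number of maximal empty boxes. For anchored boxes the bound becomes $n^{d/4+o(d)}$. The volume may be replaced by any fixed polynomial in the integer coordinates of the box, such as the surface area.

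For real coordinates, rounding gives a $(1-n^{-c})$-approximation within the same time. We also give an exact $n^{d/2+o(d)}$-time algorithm on the real RAM without the floor function. Unlike our integer algorithm, it relies on unit-cost arithmetic with very large numbers.

Finally, we reduce $d$-clique in an $N$-vertex graph to largest empty box with $O(N^2)$ points in dimension $d$, rather than $2d$. Hence, under the usual hypothesis that combinatorial algorithms need $N^{d-o(1)}$ time for $d$-clique, they need $n^{d/2-o(1)}$ time for largest empty box, for every $d\ge3$.

These results have two limitations. Our algorithm is algebraic, so the reduction does not prove it optimal, and the exact value of $\beta$ remains open. Also, the $o(d)$ term decays slowly, so the new bound is better than Chan's only when $d$ is very large.

\paragraph{Techniques.}
Like Chan, we regard a box as a point in dimension $D=2d$ that must avoid $n$ orthants, and we use the partition of Overmars and Yap~\cite{OveYap}. Chan, following Bringmann~\cite{Bri}, cuts space into $O(n^{D/3})$ cells in which the orthants are 2-sided. We stop at $O(n^{D/4})$ cells, in which they are 3-sided, and show that the 3-sided case takes only $n^{o(D)}$ time. This has three ingredients.

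The first is a \emph{sparsification lemma}. The 3-sided orthants impose about $D^3$ constraints, one for each triple of coordinates. By a sampling argument in the spirit of Clarkson and Shor~\cite{ClaSho}, we replace them with a union of $n^{o(D)}$ instances having only slightly more than $D$ constraints each. The role of this step resembles that of the sparsification lemma for $k$-SAT~\cite{IPZ}, but our variables have large domains, and monotonicity is essential.

The second is a fast way to count the solutions of a sparse system of constraints. That this is possible is the content of the recent refutations of the Exponential Time Hypothesis by OpenAI~\cite{Ope} and Anthropic~\cite{Ant}; see also~\cite{MazPas,KKN,Ring}. We claim no novelty for this ingredient, or for the use of interpolation to prove it. We include a full proof because we need a particular form, in which some variables stay free and each constraint may involve a constant fraction of all the bits.

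The third concerns the objective function. A volume has $\Theta(d\log U)$ bits. Computing it with a tree of multiplications adds a factor of at least $\log d$ to the size of the system, whereas the second ingredient saves only a factor of about $\sqrt{\log d}$. However, the saving is limited by the size of the individual constraints, and arithmetic, unlike the tables that describe the orthants, can be broken into arbitrarily fine pieces. We therefore decompose twice: first the arithmetic alone, at a very fine scale, and then everything that remains, at the scale of whole coordinates.

\paragraph{Paper organization.}
Section~\ref{sec:split} develops the algebraic tools, and Section~\ref{sec:box} contains the main algorithm. Section~\ref{sec:real} treats real coordinates. Section~\ref{sec:lower} gives the reduction from clique and does not depend on the other sections. Constant factors in running times may depend on the dimension, but the constants hidden in the exponents of our final bounds are absolute. We write $[k]=\{1,\ldots,k\}$.

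\section{Splitting Sparse Systems}\label{sec:split}

Let $\F$ be a field; in this section a field operation counts as one step. A \emph{table} is an explicitly listed function from the assignments of some set of Boolean variables to $\F$. This set is the \emph{scope} of the table. A \emph{system} of \emph{size} $V$ and \emph{width} $W$ is a list of at most $V$ tables whose scopes have total cardinality at most $V$, each having cardinality at most $W$.

We will show that a system of small width can be split into independent pieces. The only results needed later are Lemma~\ref{lem:split} and Theorem~\ref{thm:poly}.

\subsection{Preliminaries}

Fix a constant $\nu\ge2$, and let $G=[\nu]^\nu$. Let $\mu$ be a positive even integer. An \emph{array} is a matrix $x=(x_{uw})_{u,w\in G}$ with entries in $\{0,1\}^\mu$. It has $M=|G|^2\mu$ bits. For $i,s\in[\nu]$, let $x^{i,s}$ be the subarray consisting of the rows $u$ with $u_i=s$. Thus each $i$ gives one way to divide an array into $\nu$ pieces of $M/\nu$ bits.

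The next lemma expresses transposition as a short sum, each term of which factors along one of these $\nu$ divisions. The pigeonhole step in its proof is reminiscent of Croot, Lev, and Pach~\cite{CLP}.

\begin{lemma}\label{lem:id}
Suppose that $\F$ has characteristic $0$ or greater than $M$. There is an identity
\[ \mathbf{1}\bigl[x_{uw}=y_{wu}\mbox{ for all }u,w\bigr]
\ =\ \sum_{\tau}\ \prod_{s=1}^{\nu}\varphi_{\tau,s}\bigl(x^{i_\tau,s},\,y^{i_\tau,s}\bigr), \]
valid for all arrays $x,y$, with $\mathrm{poly}(M)\,2^{O(M\log\nu/\sqrt{\nu})}$ terms. Each term can be generated, and each of its factors evaluated, in $\mathrm{poly}(M)$ time. The polynomials may depend on $\nu$, but the constant in the exponent does not.
\end{lemma}

\begin{proof}
\emph{Step 1: writing the indicator as a determinant.}
Let $\Omega=G\times G\times[\mu]\times\{0,1\}$, ordered lexicographically, so that $|\Omega|=2M$. Encode $x$ by the $M$-element set
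\[ X=\{(u,w,k,x_{uw}(k)) : u,w\in G,\ k\in[\mu]\}, \]
and encode $y$ by a set $Y$ in the same way. For an $\Omega\times\Omega$ matrix $A$, let $A[X,Y]$ be the submatrix with rows $X$ and columns $Y$.

Let $J$ be the permutation matrix on $[\nu]\times[\nu]$ that exchanges the two coordinates, and put
\[ R(\lambda)=\tfrac12(I+J)+\tfrac{\lambda}{2}(I-J). \]
Then $R(1)=I$ and $R(-1)=J$. Define the $\Omega\times\Omega$ matrix
\[ A(\lambda_1,\ldots,\lambda_\nu)=R(\lambda_1)\otimes\cdots\otimes R(\lambda_\nu)\otimes I, \]
where the $i$-th factor acts on the pair $(u_i,w_i)$ and the last acts on $[\mu]\times\{0,1\}$. Let
\[ p(\lambda_1,\ldots,\lambda_\nu)=\det A(\lambda_1,\ldots,\lambda_\nu)[X,Y]. \]
The matrix $A(-1,\ldots,-1)$ is the permutation matrix exchanging $u$ and $w$. So $p(-1,\ldots,-1)=0$ unless $y$ is the transpose of $x$. If it is, the submatrix permutes blocks of even length $\mu$ and has determinant $1$. Hence $p(-1,\ldots,-1)$ is the indicator in the lemma.

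\medskip\noindent
\emph{Step 2: locating the monomials of $p$.}
The matrix $R(\lambda)$ has an eigenbasis independent of $\lambda$. Its eigenvalue is $\lambda$ on a fraction $\pi=(\nu-1)/(2\nu)$ of the basis vectors, and $1$ on the others. Therefore $A=Q\Lambda Q^{-1}$, where $Q$ is constant and $\Lambda$ is diagonal with entries $\prod_i\lambda_i^{\chi_i(\omega)}$, for certain vectors $\chi_1,\ldots,\chi_\nu\in\{0,1\}^\Omega$. By the tensor structure, for a uniformly random $\omega\in\Omega$ the bits $\chi_i(\omega)$ are independent and have mean $\pi$.

By the Cauchy--Binet formula, $p$ is a linear combination of monomials $\prod_i\lambda_i^{a_i}$, where $a_i=\sum_{\omega\in T}\chi_i(\omega)$ for some $M$-element set $T\subseteq\Omega$. The real vectors $\chi_i-\pi\mathbf{1}$ are pairwise orthogonal and have squared length $2M\pi(1-\pi)\le M/2$. Bessel's inequality, applied to the indicator vector of $T$, gives
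\[ \sum_{i=1}^{\nu}(a_i-\pi M)^2\ \le\ M^2/2. \]
Thus every monomial of $p$ has an exponent $a_i$ in the set
\[ N=\{a\in\{0,\ldots,M\} : |a-\pi M|\le M/\sqrt{2\nu}\}. \]
This set has at most $r+1$ elements, where $r=\lfloor M\sqrt{2/\nu}\rfloor\le M$.

\medskip\noindent
\emph{Step 3: interpolating.}
Choose a polynomial $q$ over $\F$ of degree at most $r$ with $q(a)=(-1)^a$ for $a\in N$, and let $e(a)=(-1)^a-q(a)$. Every monomial of $p$ satisfies $\prod_i e(a_i)=0$. Telescoping the difference $\prod_i(-1)^{a_i}-\prod_i e(a_i)$ gives
\begin{equation}\label{eq:tel}
\prod_{i}(-1)^{a_i}\ =\ \sum_{i=1}^{\nu} q(a_i)\prod_{l<i}e(a_l)\prod_{l>i}(-1)^{a_l}.
\end{equation}
Now $q(a)$ is a linear combination of the functions $\binom{a}{j}$ with $j\le r$, and $\binom{a}{j}$ is the coefficient of $t^j$ in $(1+t)^a$. Also, every function on $\{0,\ldots,M\}$ is a linear combination of the functions $a\mapsto\xi^a$ with $\xi\in\{0,\ldots,M\}$, since the Vandermonde matrix is invertible (here $0^0=1$). Substitute these expansions into (\ref{eq:tel}), and extend linearly from monomials to $p$. We find that $p(-1,\ldots,-1)$ is a linear combination of the $\mathrm{poly}(M)$ quantities
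\begin{equation}\label{eq:coef}
\mbox{coefficient of $t^j$ in }\ p(\xi_1,\ldots,\xi_{i-1},\,1+t,\,\xi_{i+1},\ldots,\xi_\nu),
\end{equation}
where $i\in[\nu]$, $j\le r$, and $\xi_l\in\{0,\ldots,M\}$. The multipliers do not depend on $x$ or $y$, and can be computed in $\mathrm{poly}(M)$ time.

\medskip\noindent
\emph{Step 4: factoring.}
Fix one of the quantities (\ref{eq:coef}). The corresponding matrix $A$ has the form $A_0+tA_1$, where the $i$-th tensor factor of $A_0$ is the identity. So $A_0$ is block diagonal with respect to the sets $\Omega_s=\{(u,w,k,z)\in\Omega: u_i=s\}$. Use a subscript $s$ to denote intersection with $\Omega_s$.

Reorder the values of $u$ so that $\Omega_1,\ldots,\Omega_\nu$ are consecutive. This leaves $p$ unchanged, since each $u$ contributes an even number of consecutive elements to $X$ and to $Y$. By the formula for the determinant of a sum, (\ref{eq:coef}) equals
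\[ \sum_{\substack{X'\subseteq X,\ Y'\subseteq Y\\ |X'|=|Y'|=j}}
(-1)^{\mathrm{pos}(X',X)+\mathrm{pos}(Y',Y)}\,\det A_1[X',Y']\,\det A_0[X\setminus X',\,Y\setminus Y'], \]
where $\mathrm{pos}(X',X)$ is the sum of the positions in $X$ of the elements of $X'$.

The numbers $|X_s|$ and $|Y_s|$ are all equal and even. Hence the last determinant vanishes unless $|X'_s|=|Y'_s|$ for every $s$, in which case it is the product of the determinants of its blocks. Moreover, $\mathrm{pos}(X',X)\equiv\sum_s\mathrm{pos}(X'_s,X_s)\pmod 2$, and likewise for $Y$. So we may let $X',Y'$ range over all $j$-element subsets of $\Omega$ with $|X'_s|=|Y'_s|$ for every $s$, and write the summand as the constant $\det A_1[X',Y']$ times
\[ \prod_{s=1}^{\nu}\mathbf{1}[X'_s\subseteq X_s,\ Y'_s\subseteq Y_s]\,
(-1)^{\mathrm{pos}(X'_s,X_s)+\mathrm{pos}(Y'_s,Y_s)}\,
\det A_0[X_s\setminus X'_s,\,Y_s\setminus Y'_s]. \]
(A factor is read as zero when its indicator is zero.) The $s$-th factor depends only on $x^{i,s}$ and $y^{i,s}$, and constants can be absorbed into the first factor. The number of pairs $(X',Y')$ is at most $\binom{2M}{r}^2=2^{O(M\log\nu/\sqrt\nu)}$.
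\end{proof}

\begin{lemma}\label{lem:split}
Fix $\nu\ge2$, let $V$ be sufficiently large in terms of $\nu$, and let $\F$ have characteristic $0$ or greater than $3V$. Let $f_1,f_2,\ldots$ be a system of size $V$ and width $V/\nu^\nu$. Let $Z$ be the union of its scopes, and let $I\subseteq Z$. In $2^{O(V\log\nu/\sqrt\nu)}$ time, we can write the function
\[ F(z_I)=\sum_{z_{Z\setminus I}}\ \prod_j f_j(z) \]
as a sum of $2^{O(V\log\nu/\sqrt\nu)}$ products. Each product consists of $\nu$ tables, whose scopes partition $I$ and have at most $3V/\nu$ variables each. In particular, for $I=\emptyset$ we can compute the number $F$ in this time. The constants in the exponents are absolute.
\end{lemma}

\begin{proof}
Let $g=|G|=\nu^\nu$. Distribute the tables among groups indexed by $u\in G$, always adding to the group whose scopes have the smallest total cardinality. The union $Z_u$ of the scopes in group $u$ then has at most $2V/g$ elements.

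Next, put two variables in the same class if they belong to the same sets $Z_u$. There are at most $2^g$ classes. Partition $Z$ into parts $Z'_w$, $w\in G$, by spreading each class as evenly as possible. Then $|Z_u\cap Z'_w|\le 2V/g^2+2^g$. As $V$ is large, there is an even integer $\mu$ between this bound and $3V/g^2$. Thus $M=g^2\mu\le3V$ and $|Z'_w|\le g\mu$.

Given an assignment $z$, let $y_{wu}(z)$ list the values of the variables in $Z_u\cap Z'_w$, padded with zeros to length $\mu$. Row $w$ of the array $y(z)$ depends only on the variables in $Z'_w$. Row $u$ of its transpose contains the values of all variables in $Z_u$. For an arbitrary array $x$, let $f^u(x)$ be the product of the tables in group $u$, with their arguments read from the corresponding positions in row $u$ of $x$. Then
\[ \prod_j f_j(z)=\sum_x\mathbf{1}\bigl[x_{uw}=y_{wu}(z)\mbox{ for all }u,w\bigr]\prod_{u\in G}f^u(x). \]

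Substitute the identity of Lemma~\ref{lem:id}. A term $\tau$, with $i=i_\tau$, contributes
\[ \prod_{s=1}^\nu\ \sum_{x^{i,s}}\varphi_{\tau,s}\bigl(x^{i,s},\,y(z)^{i,s}\bigr)\prod_{u:\,u_i=s}f^u(x). \]
The $s$-th factor depends only on the at most $M/\nu$ variables in $\bigcup_{w:\,w_i=s}Z'_w$. These $\nu$ sets partition $Z$, so the variables outside $I$ can be summed out in each factor separately. Tabulating a factor by brute force takes $\mathrm{poly}(V)\,2^{2M/\nu}$ time. For large $V$, the polynomial factors are absorbed by the stated bound.
\end{proof}

\subsection{Polynomial inequalities}

We now show that fixed polynomial inequalities in $D$ integers can be replaced by tables that read each input bit only once. The size of the resulting systems does not depend on the number or the degrees of the polynomials.

\begin{theorem}\label{thm:poly}
Fix polynomials $P_1,\ldots,P_m\in\Z[x_1,\ldots,x_D]$. Let $b$ be sufficiently large in terms of them, and let $\F$ have characteristic $0$ or greater than $b^2$. Given integers $\theta_1,\ldots,\theta_m$, consider
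\[ \Psi(x)=\mathbf{1}\bigl[P_l(x)\ge\theta_l\mbox{ for all }l\bigr],\qquad x\in\{0,\ldots,2^b-1\}^D, \]
as a function of $Db$ bits. In $O(2^b)$ time, we can write $\Psi$ as a sum of at most $2^b$ products. Each product consists of a constant number of tables, whose scopes partition the $Db$ bits and have at most $b$ bits each.
\end{theorem}

\begin{proof}
We first show that there is a constant $C$, depending only on $D$ and the polynomials, with the following property. For every constant $h$ and all sufficiently large $b$, the function $\Psi$ is computed by a circuit whose gates have at most $Cb/h$ input and output bits each, and at most $Cb$ in total. It is crucial that $C$ does not depend on $h$. The circuit is a two-level version of Toom--Cook multiplication~\cite[Section 4.3.3]{Knu}.

Consider one inequality $P(x)\ge\theta$, where $P$ has degree at most $e\ge1$. We may assume that $|\theta|=O(2^{eb})$, since otherwise the inequality is trivial. Put $\ell=\up{b/h^2}$, $H=eh$, and $Y=2^{h\ell}$. Cutting $x_k$ into $h^2$ digits of $\ell$ bits, write
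\[ x_k=X_k(2^\ell,Y),\qquad X_k(S,T)=\sum_{j<h}X_{kj}(S)\,T^j, \]
where $X_{kj}$ is a polynomial whose coefficients are $h$ consecutive digits. The polynomial
\[ P\bigl(X_1(S,T),\ldots,X_D(S,T)\bigr)=\sum_{j<H}Q_j(S)\,T^j \]
has degree less than $H$ in each variable, and $P(x)=\sum_{j<H}Q_j(2^\ell)Y^j$. Since $Y^H\ge2^{eb}$, we can also write $\theta=\sum_{j<H}\theta^{(j)}Y^j$ with $|\theta^{(j)}|=O(Y)$. The gates are as follows.
\begin{enumerate}
\item For each $k$ and $j<h$, a gate reads the coefficients of $X_{kj}$ and outputs $X_{kj}(1),\ldots,X_{kj}(H)$.
\item For each $s\in[H]$, a gate reads all the numbers $X_{kj}(s)$ and outputs $Q_0(s),\ldots,Q_{H-1}(s)$.
\item For each $j<H$, a gate reads $Q_j(1),\ldots,Q_j(H)$, interpolates, and outputs $y_j=Q_j(2^\ell)$.
\item For each $j<H$, a gate reads $y_j$ and a carry $c_j$, and outputs $c_{j+1}=\down{(c_j+y_j-\theta^{(j)})/Y}$. Here $c_0=0$.
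\end{enumerate}
By induction, $c_H=\down{(P(x)-\theta)/Y^H}$. So the inequality holds if and only if $c_H\ge0$.

Each number output in steps 1 and 2 has at most $e\ell+\gamma$ bits, where $\gamma$ depends only on $h$ and $P$. For large $b$, this is at most $(e+1)\ell$. The numbers $y_j$ and $c_j$ have $O(h\ell)$ bits. Hence there are $O(h)$ gates, each with $O(h\ell)=O(b/h)$ input and output bits, and the hidden constants do not depend on $h$. Taking the union of these circuits over the $m$ inequalities proves the claim.

Represent all intermediate numbers in fixed-length two's complement. Replace each gate by the $0/1$ table that tests whether its outputs are correct for its inputs; the last gate for each inequality also tests $c_H\ge0$. This is a system of size $V=Cb$ and width $V/h$. Since $x$ determines all intermediate numbers, summing the product of the tables over the intermediate bits gives exactly $\Psi(x)$.

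Now choose the constant $\nu$ so large that the bounds $2^{O(V\log\nu/\sqrt\nu)}$ and $3V/\nu$ in Lemma~\ref{lem:split} are at most $2^b$ and $b$, respectively. This choice depends only on $C$. Then set $h=\nu^\nu$, and apply the lemma with $I$ equal to the set of input bits.
\end{proof}

\section{Largest Empty Box with Integer Coordinates}\label{sec:box}

An \emph{orthant} is a set defined by a conjunction of conditions $x_i\le p_i$ or $x_i>p_i$, with integer thresholds $p_i$ and at most one condition per coordinate. It is \emph{$k$-sided} if it has at most $k$ conditions.

The integer box $(x_1,x_1')\times\cdots\times(x_d,x_d')$ contains an integer point $p$ exactly when $x_i\le p_i-1$ and $x_i'>p_i$ for every $i$. These conditions define an orthant in dimension $D=2d$. The other requirements on the box are polynomial inequalities: it must lie in $B_0$, its sides must be positive, and its volume must reach a given value. We are led to the following problem.

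\begin{problem}\label{prob}
Fix $D\ge2$ and polynomials $P_1,\ldots,P_m\in\Z[x_1,\ldots,x_D]$. Given $U=2^b-1$, a set of $n$ orthants, and integers $\theta_1,\ldots,\theta_m$, decide whether some $x\in\{0,\ldots,U\}^D$ lies outside all the orthants and satisfies $P_l(x)\ge\theta_l$ for every $l$.
\end{problem}

\subsection{Preliminaries}

We use a special case of the partition of Overmars and Yap~\cite{OveYap}. The short proof below follows Chan's weighting argument~\cite{Cha13}. A \emph{cell} is a product of integer intervals.

\begin{lemma}\label{lem:cells}
Given $n$ orthants, we can partition $\{0,\ldots,U\}^D$ into $O(n^{D/4})$ cells in $O(n^{D/4+1})$ time, so that in each cell, every orthant has at most three conditions that are not constant.
\end{lemma}

\begin{proof}
Let $r=\down{(2^Dn)^{1/4}}+1$. We cut the coordinates one after another. In a cell whose first $t$ coordinates have been cut, give an orthant the weight $r^a$, where $a$ is the number of its nonconstant conditions among these $t$ coordinates. We maintain that the total weight is at most $2^tn$.

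To cut coordinate $t+1$, scan its thresholds in $\{0,\ldots,U-1\}$ in increasing order, accumulating the weights of the corresponding orthants. Whenever the accumulated weight exceeds $2^tn/r$ at a threshold $p$, cut between $p$ and $p+1$, and reset the accumulator. This creates at most $r$ cells. In each, the orthants with a nonconstant condition on coordinate $t+1$ had weight at most $2^tn/r$ in total. So the new total weight is at most $2^{t+1}n$.

At the end there are at most $r^D$ cells, and every weight is at most $2^Dn<r^4$.
\end{proof}

We next prove the sparsification lemma. Let $y_1,\ldots,y_E$ be variables over $\{0,\ldots,U\}$, where $E$ is a constant. A constraint on some of these variables is \emph{monotone} if decreasing a variable never turns it from true to false. Constraints are stored explicitly. An \emph{instance} is a conjunction of constraints.

\begin{lemma}\label{lem:sparse}
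Let $h\in\{2,3\}$, $0<\rho\le1/2$, $K=\up{\rho^{-2}\ln(1/\rho)}$, and $E>2K$. Consider an instance with a monotone constraint $R_S$ for each $h$-element set $S\subseteq[E]$. In $O(U^{2\rho E+3})$ time, we can list $O(U^{2\rho E})$ new instances whose solution sets have the original solution set as their union. Each new instance consists of at most $4K^2E$ of the constraints $R_S$, together with monotone constraints on fewer than $h$ variables.
\end{lemma}

\begin{proof}
Suppose we are given a vector $u\in\{0,\ldots,U\}^E$, and for each $k$ a set $C_k\subseteq[E]\setminus\{k\}$ with $|C_k|\le2K$. We form a new instance as follows.
\begin{itemize}
\item Add the constraint $y_k\le u_k$ for every $k$.
\item If $S$ contains an index $k$ with $S\cap C_k=\emptyset$, pick one such $k$, and replace $R_S$ by the constraint obtained from it by substituting the constant $u_k$ for $y_k$. Otherwise, keep $R_S$.
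\end{itemize}
By monotonicity, every solution of the new instance solves the original one.

We try all choices of the sets $C_k$, of which there are a constant number, but only some vectors $u$. For a set $T\not\ni k$ of $h-1$ indices, let $f_k(T,y)$ be the largest value of the $k$-th variable that satisfies $R_{T\cup\{k\}}$ when the variables in $T$ are set as in $y$. To generate $u$, choose a set $Y\subseteq[E]$ with $|Y|\le2\rho E$, and arbitrary values $u_k$ for $k\in Y$. For each $k\notin Y$, choose a set $T\subseteq Y$ of $h-1$ indices and put $u_k=f_k(T,u)$, discarding the choice if this is undefined. Altogether there are $O(U^{2\rho E})$ choices.

\medskip\noindent
\emph{Sparsity.}
Draw an arc from each $k$ to every member of $C_k$. If $R_S$ is kept, then every index in $S$ has an arc to another index in $S$. For $h=2$, there are at most $2KE$ such sets. For $h=3$, the set $S$ contains either a directed 3-cycle, or a directed 2-cycle with an arc into it from the third index. In both cases $S$ is the vertex set of a directed path with two arcs. There are at most $(2K)^2E$ such paths.

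\medskip\noindent
\emph{Correctness.}
It remains to show that every solution $y$ of the original instance survives. For each $k$, define sets $T_{k,1},\ldots,T_{k,K}$ greedily: $T_{k,t}$ minimizes $f_k(T,y)$ among all $(h-1)$-element sets $T$ disjoint from $\{k\}\cup T_{k,1}\cup\cdots\cup T_{k,t-1}$. These sets exist because $E>2K$.

Let $Y_0$ contain each index independently with probability $\rho$. Call $k$ \emph{unlucky} if none of the sets $T_{k,t}$ is contained in $Y_0$. As they are disjoint, this has probability at most $(1-\rho^2)^K\le\rho$. Let $Y$ consist of $Y_0$ and the unlucky indices. Its expected size is at most $2\rho E$, so we can fix an outcome with $|Y|\le2\rho E$.

For $k\in Y$, put $u_k=y_k$ and $C_k=\emptyset$. For $k\notin Y$, pick $t$ with $T_{k,t}\subseteq Y_0$, and put
\[ u_k=f_k(T_{k,t},y),\qquad C_k=T_{k,1}\cup\cdots\cup T_{k,t-1}. \]
This is one of the choices we try, and $y_k\le u_k$ for all $k$. Suppose that $u_k$ is substituted into $R_S$. If $k\in Y$, then $y$ plainly satisfies the resulting constraint. If $k\notin Y$, then $S\setminus\{k\}$ is disjoint from $C_k$, so it was a candidate when $T_{k,t}$ was selected. Hence $f_k(S\setminus\{k\},y)\ge u_k$, and again $y$ satisfies the resulting constraint.
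\end{proof}

\subsection{Algorithm}

We can now solve the 3-sided case with an exponent that is sublinear in the dimension.

\begin{theorem}\label{thm:3sided}
If all the orthants are 3-sided, then Problem~\ref{prob} can be solved in $O(nU^{\loss{D}})$ time.
\end{theorem}

\begin{proof}
We may assume that $D$ exceeds any given absolute constant, and that $b$ exceeds any given constant depending on $D$ and the polynomials. Otherwise, exhaustive search meets the bound. Put $\rho=\log^{-1/11}D$, and let $K$ be as in Lemma~\ref{lem:sparse}.

Introduce $E=2D$ variables
\[ (y_1,\ldots,y_E)=(x_1,\ldots,x_D,\ U-x_1,\ldots,U-x_D). \]
Each condition of an orthant is a lower bound on one $y_k$. So avoiding a 3-sided orthant is a monotone constraint on three of the $y_k$. In $O(nU^3)$ time, we combine these constraints into one for each triple.

Treating the $y_k$ as independent variables, apply Lemma~\ref{lem:sparse} with $h=3$. In each resulting instance, combine the constraints on fewer than three variables into one for each pair, and apply the lemma to them with $h=2$. Then express the $y_k$ in terms of $x$ again. We obtain $O(U^{8\rho D})$ \emph{sparse instances}, whose solutions together are exactly the grid points outside the orthants. Each has at most $8K^2D$ ternary constraints, $8K^2D$ binary constraints, and $2D$ unary constraints.

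For each sparse instance, we count its solutions that satisfy the polynomial inequalities. The count is at most $2^{Db}$. To decide whether it is zero, it therefore suffices to compute it modulo each of the first $Db$ primes greater than $b^2$. Let $\F$ be one of these prime fields; its operations take constant time on the word RAM.

Expand $\Psi$ by Theorem~\ref{thm:poly} into at most $2^b$ products. Take one product, and add the constraints of the sparse instance as $0/1$ tables on the bits of $x$. This gives a system of size $V=50K^2Db$ and width $3b$. Let $\nu$ be the largest integer with $\nu^\nu\le D$, so that $\nu=\Theta(\log D/\log\log D)$. Since $3b\le V/\nu^\nu$ and $3V\le b^2$, Lemma~\ref{lem:split} applies with $I=\emptyset$. It sums the product of all the tables over $x$, in time $2^{O(V\log\nu/\sqrt\nu)}$. Adding these sums over the products gives the desired count in $\F$.

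Finally,
\[ K^2\cdot\frac{\log\nu}{\sqrt\nu}
= O\!\left(\log^{4/11}\!D\,(\log\log D)^2\cdot\frac{(\log\log D)^{3/2}}{\log^{1/2}D}\right)=O(\rho). \]
So each call to Lemma~\ref{lem:split} takes $U^{O(\rho D)}$ time, and the total is $O(nU^{O(\rho D)})$.
\end{proof}

\begin{corollary}\label{cor:prob}
Problem~\ref{prob} can be solved in $O(n^{D/4+1}U^{\loss{D}})$ time.
\end{corollary}

\begin{proof}
Compute the cells of Lemma~\ref{lem:cells}. In each cell, discard the orthants that miss it, and delete the constant conditions from the others. Add at most $2D$ 1-sided orthants to exclude the points outside the cell. Then apply Theorem~\ref{thm:3sided}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $d\ge2$ be a constant. Given $n$ points and a box $B_0$ with coordinates in $\{0,\ldots,U\}$, we can find a largest empty box deterministically in $O(n^{d/2+1}U^{\loss{d}})$ time on the word RAM, and a largest empty anchored box in $O(n^{d/4+1}U^{\loss{d}})$ time. If $U\le n^c$ for a constant $c$ independent of $d$, these bounds are $n^{d/2+o(d)}$ and $n^{d/4+o(d)}$.
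\end{corollary}

\begin{proof}
Round $U$ up to the form $2^b-1$. Each facet of an optimal box touches an input point or lies on the boundary of $B_0$, so the box has integer coordinates. Apply Corollary~\ref{cor:prob} with $D=2d$ and the polynomials
\[ \prod_i(x_i'-x_i),\qquad x_i'-x_i,\qquad \pm x_i,\qquad \pm x_i'. \]
Binary search on the thresholds finds first the optimal volume and then the coordinates of an optimal box, using $O(\log U)$ calls. For anchored boxes, set $x_i=0$ and take $D=d$.
\end{proof}

The same proof works when the volume is replaced by any other fixed polynomial, the maximum being taken over empty boxes with integer coordinates.

\section{Largest Empty Box with Real Coordinates}\label{sec:real}

An approximation with inverse-polynomial error follows by rounding.

\begin{corollary}\label{cor:approx}
Given $n$ points in $\R^d$, a box $B_0$, and $0<\eps<1$, we can find an empty box whose volume is at least $1-\eps$ times the maximum in $O(n^{d/2+1}(n/\eps)^{\loss{d}})$ time.
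\end{corollary}

\begin{proof}
Take the smallest $U=2^b-1$ with $U\ge2d(n+1)/\eps$, and rescale the axes so that $B_0=[0,U]^d$. Some slab orthogonal to the first axis is empty and has volume at least $U^d/(n+1)$. Shrinking an optimal box to integer coordinates loses volume at most $2dU^{d-1}$, which is at most an $\eps$ fraction of the optimum. An integer box contains a real point $p$ exactly when $x_i\le\up{p_i}-1$ and $x_i'>\down{p_i}$ for all $i$. These thresholds can be found by binary search, and we continue as in Corollary~\ref{cor:main}.
\end{proof}

For an exact solution we use the real RAM, where comparisons and the four arithmetic operations on reals have unit cost. We need a multiplicative version of the rounding method of Frank and Tardos~\cite{FraTar}. The proof is theirs, carried out on logarithms that are never computed explicitly.

\begin{lemma}\label{lem:FT}
Given positive reals $s_1,\ldots,s_m$, we can compute in $O(m^{O(1)})$ time on the real RAM an integer vector $w$ with $O(m^{O(1)})$ bits such that $a\cdot w$ and $\sum_ja_j\ln s_j$ have the same sign for every $a\in\Z^m$ with $\|a\|_1\le2d$.
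\end{lemma}

\begin{proof}
If every $s_j$ equals $1$, return $0$. Otherwise, let $\sigma=\max_j\max\{s_j,1/s_j\}$ and $\alpha_j=\log_\sigma s_j\in[-1,1]$. We have $\alpha_j\ge k/2^L$ if and only if $s_j^{2^L}\ge\sigma^k$. So repeated squaring and binary search give $L$ bits of $\alpha_j$ in time polynomial in $L$.

Given a rational vector $\widetilde\alpha$ of length $m$ and a rational $0<\eps<1$, the algorithm of Lenstra, Lenstra, and Lov\'asz~\cite{LLL} finds in polynomial time a vector $p\in\Z^m$ and an integer $q$ such that
\[ 1\le q\le Q:=2^{m(m+1)/4}\eps^{-m}\qquad\mbox{and}\qquad\|q\widetilde\alpha-p\|_\infty\le\eps. \]
Apply it with $\eps=1/(8d)$ and $\|\widetilde\alpha-\alpha\|_\infty\le\eps/Q$. Then $\|q\alpha-p\|_\infty\le1/(4d)$.

Put $s_j'=s_j^q\sigma^{-p_j}$. If $\alpha_j\in\{0,\pm1\}$, then $p_j=q\alpha_j$ and $s_j'=1$. So the new list has more entries equal to $1$ than the old one. Recursively compute a vector $w'$ for the new list, and return
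\[ w=(2d\|w'\|_\infty+1)\,p+w'. \]
To verify this, note that $q\,(a\cdot\alpha)=a\cdot p+\sum_ja_j\log_\sigma s_j'$, where the last sum has absolute value at most $1/2$. If $a\cdot p\neq0$, then $a\cdot\alpha$ and $a\cdot w$ both have the sign of $a\cdot p$. Otherwise, both have the sign of $a\cdot w'$. The recursion has depth at most $m$, and each level adds $O(m^2)$ bits to each entry.
\end{proof}

\begin{theorem}\label{thm:real}
On the real RAM, a largest empty box among $n$ points in $\R^d$ can be found in $O(n^{d/2+\loss{d}})$ time, and a largest empty anchored box in $O(n^{d/4+\loss{d}})$ time.
\end{theorem}

\begin{proof}
Discard the points not in the interior of $B_0$. On each axis, replace the coordinates of the points and of $B_0$ by their ranks, so that we may take $U=O(n)$. There are $O(n^2)$ possible positive side lengths. Use Lemma~\ref{lem:FT} to give them integer weights. Comparing the volumes of two boxes is then the same as comparing the total weights of their $d$ sides.

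We now use the standard device of placing weights in exponents~\cite{Yuv}. Let $H=(U+1)^{2d}+1$. Define $t_i(x_i,x_i')=H^{w}$ if the ranks $x_i<x_i'$ describe a side of weight $w$ on axis $i$, and $t_i(x_i,x_i')=0$ otherwise. These tables are computed by repeated squaring, in time polynomial in $n$ with an exponent independent of $d$.

Generate the cells and the sparse instances as in Section~\ref{sec:box}. For each sparse instance, compute the sum of $\prod_it_i(x_i,x_i')$ over its solutions. This is done as in Theorem~\ref{thm:3sided}, with $\F=\R$ and with the tables $t_i$ in place of a product from Theorem~\ref{thm:poly}. The same bounds on the size and width hold.

If the heaviest box of an instance has total weight $w^*$, then its sum lies in $[H^{w^*},H^{w^*+1})$. If it has no valid box, the sum is zero. Hence an instance with the largest sum contains an optimal box. To recover one, fix its coordinates one at a time, each time trying all $O(n)$ values and keeping the one with the largest sum. The anchored case is identical, with $D=d$.
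\end{proof}

\section{A Conditional Lower Bound}\label{sec:lower}

In the reduction of Giannopoulos et al.~\cite{Gia}, a vertex is selected by two facets of the box moving along a staircase, and only one facet per dimension is used. We use all $2d$ facets. The difficulty is that a single point cannot restrict two opposite facets, so some pairs of vertices cannot be tested directly. We test those pairs through the objective function.

\begin{theorem}\label{thm:lower}
Let $d\ge3$ and $\gamma\ge1$. Suppose that a largest empty box among $n$ points in $\R^d$, with integer coordinates of magnitude $O(n^2)$, can be found in $O(n^\gamma)$ time. Then a $d$-clique in an $N$-vertex graph can be detected in $O(N^{2\gamma})$ time, by a combinatorial reduction.
\end{theorem}

\begin{proof}
Number the vertices $0,\ldots,N-1$. Let $e(v,w)=0$ if $v$ and $w$ are adjacent, and $e(v,w)=1$ otherwise; in particular $e(v,v)=1$. Put $Q=dN+1$ and $\Delta=QN$. We use variables $x_j,x_j'\in\{0,\ldots,\Delta\}$, with indices modulo $d$. Say that $j$ \emph{selects} $v$ if
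\[ x_j'>Qv\qquad\mbox{and}\qquad x_{j+1}>Q(N-1-v). \]
For all indices $j,k$ and vertices $v,w$, forbid the following orthants:
\begin{enumerate}
\item[(a)] $x_j'>Qv$ and $x_{j+1}>Q(N-v)-v$;
\item[(b)] $x_j'>Q(v+1)-(N-1-w)-e(v,w)$, \ $x_{j+1}>Q(N-1-v)$, and $x_{j+2}>Q(N-1-w)$;
\item[(c)] $j$ selects $v$ and $k$ selects $w$, provided that $e(v,w)=1$ and $k\notin\{j-1,j,j+1\}$.
\end{enumerate}
Let $S=\sum_j(x_j+x_j')$ and $S^*=dQ(N+1)-d(N-1)$. We claim that $S\ge S^*$ is attainable outside the forbidden orthants if and only if the graph has a $d$-clique.

Given a clique $v_1,\ldots,v_d$, set
\[ x_j'=Q(v_j+1)-(N-1-v_{j+1}),\qquad x_{j+1}=Q(N-v_j)-v_j. \]
Then $S=S^*$. We have $x_j'>Qv$ exactly when $v\le v_j$, and $x_{j+1}>Q(N-1-v)$ exactly when $v\ge v_j$. It follows that the orthants (a) and (c) are avoided. Membership in an orthant (b) would force $v=v_j$, $w\ge v_{j+1}$, and $w-e(v,w)<v_{j+1}$. This means that $w=v_{j+1}$ and $e(v_j,v_{j+1})=1$, which is false.

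Conversely, suppose that a point outside the orthants has $S\ge S^*$. If $x_j'>0$, let $v_j$ be the largest vertex with $x_j'>Qv_j$. Then $x_j'\le Q(v_j+1)$, and (a) gives $x_{j+1}\le Q(N-v_j)-v_j$. So $x_j'+x_{j+1}\le Q(N+1)$ for every $j$. If $x_j'=0$, or if $j$ does not select $v_j$, then in fact $x_j'+x_{j+1}\le QN$, and so $S\le dQ(N+1)-Q<S^*$. Hence every $j$ selects $v_j$. Now (b) gives
\[ x_j'\le Q(v_j+1)-(N-1-v_{j+1})-e(v_j,v_{j+1}). \]
Summing our bounds yields $S\le S^*-\sum_je(v_j,v_{j+1})$. So cyclically consecutive vertices are adjacent, and all other pairs are adjacent by (c). This proves the claim.

No forbidden orthant involves both $x_j$ and $x_j'$, and all thresholds lie in $\{0,\ldots,\Delta\}$. Let $L=2^{d+1}\Delta^2$ and $B_0=[-L-\Delta,\,L+\Delta]^d$. For each orthant, create a point whose $j$-th coordinate is $L+z$ if the orthant has a condition $x_j'>z$, is $-L-z$ if it has a condition $x_j>z$, and is $0$ otherwise. The box
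\begin{equation}\label{eq:box}
\prod_j(-L-x_j,\ L+x_j')
\end{equation}
is empty exactly when all the orthants are avoided.

The box $(-L,L)^d$ is empty, whereas a box without the origin in its interior has volume at most $\frac12(2L+2\Delta)^d<(2L)^d$. So an optimal box has the origin in its interior, and by maximality it has the form (\ref{eq:box}). The volume of (\ref{eq:box}) is $(2L)^d+(2L)^{d-1}(S+\eta)$, where
\[ 0\le\eta<2^d(2\Delta)^2/(2L)=1. \]
Thus the optimal volume reveals the maximum of $S$. There are $n=\Theta(N^2)$ points, and their coordinates have magnitude $O(N^4)=O(n^2)$.
\end{proof}

\section{Remarks}

\paragraph{On the exponent.}
Let $\beta$ be the infimum of the achievable coefficients for largest empty box with polynomially bounded integer coordinates. Let $\kappa$ be the infimum of the values for which $k$-clique can be solved in $O(N^{\kappa k+o(k)})$ time. Corollary~\ref{cor:main} and Theorem~\ref{thm:lower} show that
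\[ \kappa/2\ \le\ \beta\ \le\ 1/2. \]
Fast matrix multiplication gives $\kappa<1$~\cite{NesPol}, so a gap remains. Our algorithm treats the $O(n^{d/2})$ cells independently, and going below $1/2$ with this partition would require sharing work among them. We have not tried to optimize the $o(d)$ term.

\paragraph{On the sparsification lemma.}
Lemma~\ref{lem:sparse} stops at $h=3$ because four indices can form two unrelated 2-cycles. This is exactly the structure of the orthants (c) in Section~\ref{sec:lower}. As that construction uses only 4-sided orthants and one linear inequality, Theorem~\ref{thm:3sided} cannot be extended to 4-sided orthants unless $k$-clique can be solved in $N^{o(k)}$ time.

\paragraph{On the model.}
The algorithm of Corollary~\ref{cor:main} uses only ordinary word operations. Theorem~\ref{thm:real}, by contrast, forms numbers of exponential length and implies no comparable bound on bit complexity. We do not know whether arbitrary real inputs can be handled exactly in $n^{d/2+o(d)}$ time using only predicates of bounded degree. Nor do we know whether a combinatorial algorithm can attain the coefficient $1/2$.

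{\small
\begin{thebibliography}{99}

\bibitem{AggSur} A. Aggarwal and S. Suri. Fast algorithms for computing the largest empty rectangle. In \emph{Proc. 3rd SoCG}, 1987.

\bibitem{ALPPW} J. Alman, B. Li, N. Pant, K. Pratt, and R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.

\bibitem{Ant} Anthropic (Claude). A $2^{o(n)}$ time algorithm for 3-SAT. Hexagon preprint 2610.00577, October 2026.

\bibitem{BacKei} J. Backer and J. M. Keil. The mono- and bichromatic empty rectangle and square problems in all dimensions. In \emph{Proc. 9th LATIN}, 2010.

\bibitem{Bri} K. Bringmann. An improved algorithm for Klee's measure problem on fat boxes. \emph{Comput. Geom.}, 45, 2012.

\bibitem{Cha13} T. M. Chan. Klee's measure problem made easy. In \emph{Proc. 54th FOCS}, 2013.

\bibitem{Cha21} T. M. Chan. Faster algorithms for largest empty rectangles and boxes. In \emph{Proc. 37th SoCG}, 2021. arXiv:2103.08043.

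\bibitem{CIMY} T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.

\bibitem{ChDrLe} B. Chazelle, R. L. Drysdale, and D. T. Lee. Computing the largest empty rectangle. \emph{SIAM J. Comput.}, 15, 1986.

\bibitem{ClaSho} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.

\bibitem{CLP} E. Croot, V. F. Lev, and P. P. Pach. Progression-free sets in $\Z_4^n$ are exponentially small. \emph{Ann. of Math.}, 185, 2017.

\bibitem{DumJia} A. Dumitrescu and M. Jiang. On the number of maximum empty boxes amidst $n$ points. In \emph{Proc. 32nd SoCG}, 2016.

\bibitem{Fis} N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

\bibitem{FraTar} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7, 1987.

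\bibitem{Gia} P. Giannopoulos, C. Knauer, M. Wahlstr\"om, and D. Werner. Hardness of discrepancy computation and $\eps$-net verification in high dimension. \emph{J. Complexity}, 28, 2012. arXiv:1103.4503.

\bibitem{GorKun} E. Gorbachev and M. K\"unnemann. Combinatorial designs meet hypercliques: Higher lower bounds for Klee's measure problem and related problems in dimensions $d\ge4$. In \emph{Proc. 39th SoCG}, 2023. arXiv:2303.08612.

\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63, 2001.

\bibitem{Knu} D. E. Knuth. \emph{The Art of Computer Programming, Volume 2}. Addison-Wesley, third edition, 1997.

\bibitem{KKN} T. Koana, S. Kumabe, and J. Nederlof. Subexponential-time algorithms for $k$-set cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, Jr., and L. Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.}, 261, 1982.

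\bibitem{MazPas} N. Mazor and R. Pass. Counting from geographic information retrieval: An elementary refutation of ETH. ECCC TR26-347, 2026.

\bibitem{NesPol} J. Ne\v{s}et\v{r}il and S. Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.}, 26, 1985.

\bibitem{Ope} OpenAI. The Exponential Time Hypothesis is false. Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem{OveYap} M. H. Overmars and C.-K. Yap. New upper bounds in Klee's measure problem. \emph{SIAM J. Comput.}, 20, 1991.

\bibitem{Ring} A refutation of \#ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

\bibitem{Yuv} G. Yuval. An algorithm for finding all shortest paths using $N^{2.81}$ infinite-precision multiplications. \emph{Inf. Process. Lett.}, 4, 1976.

\end{thebibliography}
}

\end{document}
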